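\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\CT}{CT}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Giant graviton expansions]
{Giant graviton expansions from the bispectral duality of the lattice Ruijsenaars-Schneider system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the giant graviton expansion conjectured by Gaiotto and Lee, which writes the superconformal index for $U(N)$ as a series of analytically continued indices for the groups $U(k)$. The proof transfers the matrix integral to the lattice Ruijsenaars-Schneider system, where the dependence on $N$ becomes a function of the bispectral dual Hamiltonian. The same method yields a uniform error bound, an expansion in two stacks of giant gravitons, the expansions for the orthogonal and symplectic groups, and a constant term identity conjectured by Berest, Felder, Patotski, Ramadoss and Willwacher for the root systems $B_n$, $C_n$, $D_n$.
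\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The superconformal index of $\mathcal{N}=4$ Yang-Mills theory with gauge group $U(N)$ is the matrix integral \cite{kmmr}
\begin{subequations}
\begin{equation}\label{index}
I_N(x,y,z;\mathsf{p},\mathsf{q})=\int_{U(N)}\exp\Bigl(\sum_{m\geq1}\frac{f_m}{m}|\tr U^m|^2\Bigr)\dd U ,
\end{equation}
where
\begin{equation}\label{letter}
1-f_m=\frac{(1-x^m)(1-y^m)(1-z^m)}{(1-\mathsf{p}^m)(1-\mathsf{q}^m)}
\end{equation}
\end{subequations}
and $xyz=\mathsf{pq}$. For $N\to\infty$ it tends to $I_\infty=\prod_m(1-f_m)^{-1}$. Holography attributes the corrections at finite $N$ to wrapped branes called giant gravitons \cite{ara-ima,ima1}. Gaiotto and Lee \cite{gai-lee} conjectured that these corrections are again indices of the same kind:
\begin{equation}\label{GL}
\frac{I_N(x,y,z;\mathsf{p},\mathsf{q})}{I_\infty(x,y,z;\mathsf{p},\mathsf{q})}
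=\sum_{k\geq0}x^{kN}I_k(x^{-1},\mathsf{p},\mathsf{q};y,z).
\end{equation}
Here both sides are expanded in $y,z,\mathsf{p},\mathsf{q}$, and the coefficients of $I_k$ are continued as rational functions of its first argument (see also \cite{ima2}). They also conjectured a corresponding formula for general matter content. Orthogonal and symplectic versions were put forward in \cite{fimmy}.

To our knowledge, the evidence for Eq. \eqref{GL} has so far consisted of physical derivations, computations to finite order, and solvable limits. Murthy \cite{mur} deduced a rigorous expansion of $I_N/I_\infty$ from the Borodin-Okounkov formula, but its terms are not those of Eq. \eqref{GL} \cite{liu-raj,eni}. Hatsuda \cite{hat} evaluated the index at $z=\mathsf{p}=0$ by means of Macdonald polynomials. Ren and Huang \cite{ren-hua} recently treated the full index perturbatively in $\mathsf{p}$, using the elliptic Ruijsenaars-Schneider system.

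Below we prove the conjecture for every $N$, with arbitrary additional adjoint and fundamental matter. The method resembles the treatment of the Ruijsenaars-Schneider system on a lattice of partitions by Ruijsenaars \cite{rui} and by van Diejen and Emsiz \cite{die-ems}. There the eigenfunctions define a unitary Fourier transform with an explicit lattice weight, and the bispectral dual Hamiltonian acts on the lattice by multiplication. We read the matrix integral as an inner product on the spectral side. On the lattice the rank $N$ then enters only through the weight, which is a function of the dual Hamiltonian. The $k$th power of this Hamiltonian turns out to be the contribution of $k$ giant gravitons. The remaining matter is switched on by a Gaussian transformation, a device that we take from \cite{mur}.

Section \ref{sec2} defines the matrix integrals, and Section \ref{sec3} collects what is needed about the lattice system. The Gaiotto-Lee conjecture is proved in Section \ref{sec4}. Section \ref{sec5} treats two intersecting stacks of giant gravitons. The orthogonal and symplectic groups, and the resulting constant term identities, are the subject of Section \ref{sec6}.

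\section{Matrix integrals}\label{sec2}
In this section we give a precise meaning to the terms of the expansion and record two elementary tools.

\subsection{Notation}
We follow \cite{mac} for symmetric functions. Thus $p_m$ is a power sum, while $\ell(\lambda)$, $m_i(\lambda)$ and $\lambda'$ denote the length, the multiplicities and the conjugate of a partition $\lambda$. An alphabet is identified with the sum of its variables, and $\bar X$ is the alphabet of the inverses of the variables in $X$. We put
\[
\Omega[E]:=\exp\Bigl(\sum_{m\geq1}p_m[E]/m\Bigr),
\]
where $p_m[E]$ arises from $E$ by raising all variables and parameters to the $m$th power. Furthermore, $(a;t)_n=\prod_{j=0}^{n-1}(1-at^j)$, with $1/(t;t)_n=0$ for $n<0$, and
\[
s:=t^{-1},\qquad \tau:=t^{1/2},\qquad \langle a\rangle:=a^{1/2}-a^{-1/2}.
\]
Haar measures have total mass one, and groups of matrices of size zero are trivial.

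\subsection{The index with a distinguished letter}
Let $h=(h_m)$, $u=(u_m)$ and $v=(v_m)$, $m\geq1$, be indeterminates. For $0<t<1$ we set $f_m:=t^m+h_m$ and
\begin{subequations}
\begin{align}\label{IN}
\mathcal{I}_N(t;h,u,v)&:=\int_{U(N)}
\exp\Bigl(\sum_{m\geq1}\frac{f_m|\tr U^m|^2+u_m\tr U^m+v_m\tr U^{-m}}{m}\Bigr)\dd U,\\
\label{Iinf}
\mathcal{I}_\infty(t;h,u,v)&:=\prod_{m\geq1}\frac{1}{1-f_m}\exp\Bigl(\frac{u_mv_m}{m(1-f_m)}\Bigr).
\end{align}
\end{subequations}
These are formal power series in $h,u,v$. A coefficient of $\mathcal{I}_N$ is the integral of a polynomial class function against $\det(1-t\Ad U)^{-1}\dd U$. By the Molien-Weyl formula it is a rational function of $t$ with poles only at roots of unity. This defines $\mathcal{I}_N$ for $t>1$ as well. The index \eqref{index} is recovered for $t=x$, $u=v=0$ and $f_m$ as in Eq. \eqref{letter}, in which case $h_m$ is of order $m$ in $y,z,\mathsf{p},\mathsf{q}$.

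\subsection{Heat operators and half densities}
Differentiation under the integral sign shows that
\begin{equation}\label{heat}
\mathcal{I}_N(t;h,u,v)=\mathsf{T}\,\mathcal{I}_N(t;0,u,v),\qquad
\mathsf{T}:=\exp\Bigl(\sum_{m\geq1}mh_m\partial_{u_m}\partial_{v_m}\Bigr).
\end{equation}
Each coefficient of $\mathsf{T}G$ is a finite linear combination of coefficients of $G$. Hence $\mathsf{T}$ commutes with coefficientwise limits and with rational continuation in $t$. On Gaussians one has
\begin{subequations}
\begin{align}\label{gauss1}
e^{mh\partial_u\partial_v}\exp\Bigl(\frac{cuv+\alpha u+\beta v}{m}\Bigr)
&=\frac{1}{1-ch}\exp\Bigl(\frac{cuv+\alpha u+\beta v+h\alpha\beta}{m(1-ch)}\Bigr),\\
\label{gauss2}
e^{\frac12mh\partial_w^2}\exp\Bigl(\frac{cw^2+2\alpha w}{2m}\Bigr)
&=\frac{1}{\sqrt{1-ch}}\exp\Bigl(\frac{cw^2+2\alpha w+h\alpha^2}{2m(1-ch)}\Bigr).
\end{align}
\end{subequations}
Indeed, in each case both sides solve the same heat equation in $h$ and agree at $h=0$.

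Next, let $R$ be a reduced root system with Weyl group $W$, and let $s_\alpha\in(0,1)$, $\alpha\in R$, be constant on $W$-orbits. Denote by $\CT$ the constant term on the unit torus. For a $W$-invariant Laurent polynomial $\phi$,
\begin{equation}\label{half}
\CT\Bigl(\phi\prod_{\alpha>0}\frac{1-z^{-\alpha}}{1-s_\alpha z^{-\alpha}}\Bigr)
=\frac{\CT(\phi\,\Delta)}{\CT(\Delta)},\qquad
\Delta:=\prod_{\alpha\in R}\frac{1-z^{\alpha}}{1-s_\alpha z^{\alpha}} .
\end{equation}
The two sides are proportional because the $W$-average of $\prod_{\alpha>0}(1-s_\alpha z^\alpha)/(1-z^\alpha)$ is constant \cite{mac72}, and they agree for $\phi=1$. After expanding the geometric series, the left side is a polynomial in the $s_\alpha$. It therefore computes the rational continuation of the right side to $s_\alpha>1$.

\section{The lattice Ruijsenaars-Schneider system}\label{sec3}
We consider the system of \cite{die-ems} only without its Morse term \cite{rui}. The results quoted in this section are classical.

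\subsection{Fourier transform}
Let $0<q,t<1$. The Hamiltonian acts on functions on the cone of weakly decreasing vectors $\lambda\in\mathbb{Z}^N$ by
\[
(H\psi)(\lambda)=\sum_{j=1}^N\Bigl(\prod_{k\neq j}
\frac{1-t^{1+k-j}q^{\lambda_j-\lambda_k}}{1-t^{k-j}q^{\lambda_j-\lambda_k}}\Bigr)\psi(\lambda+e_j),
\]
where a coefficient vanishes whenever $\lambda+e_j$ leaves the cone. By the Pieri formula, its eigenfunctions are the normalized Macdonald polynomials $\lambda\mapsto P_\lambda(X;q,t)/P_\lambda(1,t,\ldots,t^{N-1};q,t)$. If $X$ is viewed as the spectrum of $U\in U(N)$, the spectral measure is proportional to
\[
\dd\mu_N^{q,t}:=\Omega\Bigl[\frac{t-q}{1-q}X\bar X\Bigr]\dd U .
\]
Let $Q_\lambda=b_\lambda P_\lambda$ be the dual basis, so that
\begin{equation}\label{cauchy}
\Omega\Bigl[\frac{1-t}{1-q}AB\Bigr]=\sum_\lambda P_\lambda(A)Q_\lambda(B).
\end{equation}
The unitarity of the eigenfunction transform is expressed by the orthogonality relations \cite[Ch. VI.9]{mac}
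\begin{subequations}
\begin{equation}\label{ortho}
\int_{U(N)}P_\lambda(X)Q_\mu(\bar X)\,\dd\mu_N^{q,t}=\delta_{\lambda\mu}V_N(q,t)\,r_\lambda(t^N;q,t)
\end{equation}
for partitions $\lambda,\mu$, where
\begin{equation}\label{weights}
V_N(q,t):=\prod_{i=1}^N\frac{(qt^{i-1};q)_\infty}{(t^i;q)_\infty},\qquad
r_\lambda(T;q,t):=\prod_{(i,j)\in\lambda}\frac{1-Tq^{j-1}t^{1-i}}{1-Tq^jt^{-i}} .
\end{equation}
\end{subequations}
Together with Eq. \eqref{cauchy} this gives the Parseval identity
\begin{equation}\label{parseval}
\int_{U(N)}\Omega\Bigl[\frac{1-t}{1-q}(AX+B\bar X)\Bigr]\dd\mu_N^{q,t}
=V_N(q,t)\sum_\lambda r_\lambda(t^N;q,t)P_\lambda(A)Q_\lambda(B).
\end{equation}
Here and below $A$ and $B$ are infinite alphabets, so their power sums are independent indeterminates.

Eqs. \eqref{cauchy}--\eqref{parseval} persist at $q=0$. Then $P_\lambda$ is a Hall-Littlewood function, $b_\lambda=\prod_{i\geq1}(t;t)_{m_i(\lambda)}$, and
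\begin{equation}\label{HLweight}
\dd\mu_N^{0,t}=\frac{\dd U}{\det(1-t\Ad U)},\qquad
V_N(0,t)\,r_\lambda(t^N;0,t)=\frac{1}{(t;t)_{N-\ell(\lambda)}} .
\end{equation}

\subsection{Bispectral dual Hamiltonian}
The bispectral dual of $H$ is Macdonald's $q$-difference operator. On symmetric functions it takes the form \cite[Ch. VI.4]{mac}, \cite{amos,fhhsy}
\[
(\hat HG)[A]:=\CT_z\bigl(\Omega[\langle t\rangle Az]\,G[A-(1-q)\tau^{-1}z^{-1}]\bigr),
\]
where we have rescaled the usual variable $z$ by $\tau$. Its eigenvalue on $P_\lambda$ is $1-(1-q)(1-s)\sum_{(i,j)\in\lambda}q^{j-1}s^{i-1}$. From now on $\hat H$ is taken at $q=0$, where
\begin{equation}\label{eigen}
\hat HP_\lambda=t^{-\ell(\lambda)}P_\lambda .
\end{equation}
The shift $A\to A-\tau^{-1}z_i^{-1}$ multiplies $\Omega[\langle t\rangle Az_j]$ by $(1-z_j/z_i)/(1-sz_j/z_i)$. Iteration therefore gives
\begin{equation}\label{power}
(\hat H^kG)[A]=\CT\Bigl(\prod_{1\leq i<j\leq k}\frac{1-z_j/z_i}{1-sz_j/z_i}\;
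\Omega[\langle t\rangle AZ]\,G[A-\tau^{-1}\bar Z]\Bigr),
\end{equation}
with $Z=z_1+\cdots+z_k$ and the fractions expanded in powers of $z_j/z_i$.

The weight \eqref{HLweight} is a function of the eigenvalue \eqref{eigen}. Explicitly, Euler's expansion of $(t^{n+1};t)_\infty$ reads
\begin{equation}\label{euler}
\frac{1}{(t;t)_n}=\frac{1}{(t;t)_\infty}\sum_{k\geq0}\frac{t^{kn}}{(s;s)_k}\qquad(n\in\mathbb{Z}).
\end{equation}
It is essential that this formula also holds for negative $n$, where both sides vanish.

\section{The Gaiotto-Lee expansion}\label{sec4}
\subsection{The expansion}
Define the dual letters by
\begin{equation}\label{dual}
\hat h_m:=\frac{(t^{-m}-1)h_m}{1-f_m},\qquad
\hat u_m:=\frac{\langle t^m\rangle u_m}{1-f_m},\qquad
\hat v_m:=\frac{\langle t^m\rangle v_m}{1-f_m}.
\end{equation}
In terms of $\hat f_m:=t^{-m}+\hat h_m$, the first formula is the rule
\begin{equation}\label{rule}
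(1-f_m)(1-\hat f_m)=(1-t^m)(1-t^{-m})
\end{equation}
of \cite{gai-lee}.

\begin{theorem}\label{main:thm}
For $0<t<1$ and every $N\geq0$,
\begin{equation}\label{main}
\mathcal{I}_N(t;h,u,v)=\mathcal{I}_\infty(t;h,u,v)\sum_{k\geq0}t^{kN}\,\mathcal{I}_k(t^{-1};\hat h,\hat u,\hat v).
\end{equation}
The coefficient of each monomial in $h,u,v$ converges absolutely, and also as a formal Laurent series in $t$. In particular Eq. \eqref{GL} holds, with or without the condition $xyz=\mathsf{pq}$.
\end{theorem}

\begin{proof}
Suppose first that $h=0$, and write $u_m=(1-t^m)p_m(A)$ and $v_m=(1-t^m)p_m(B)$. Then $\mathcal{I}_\infty=\Omega[(1-t)AB]/(t;t)_\infty$. By Eqs. \eqref{parseval}, \eqref{HLweight}, \eqref{euler} and \eqref{eigen},
\begin{equation}\label{step}
\mathcal{I}_N=\sum_\lambda\frac{P_\lambda(A)Q_\lambda(B)}{(t;t)_{N-\ell(\lambda)}}
=\frac{1}{(t;t)_\infty}\sum_{k\geq0}\frac{t^{kN}}{(s;s)_k}\hat H^k\,\Omega[(1-t)AB],
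\end{equation}
with $\hat H$ acting on $A$. Since $-(1-t)\tau^{-1}=\langle t\rangle$, Eq. \eqref{power} gives
\[
\frac{\hat H^k\Omega[(1-t)AB]}{\Omega[(1-t)AB]}
=\CT\Bigl(\prod_{i<j}\frac{1-z_j/z_i}{1-sz_j/z_i}\;\Omega[\langle t\rangle(AZ+B\bar Z)]\Bigr).
\]
By Eq. \eqref{half} and Weyl's integration formula, this is the rational continuation of the mean of $\Omega[\langle t\rangle(AZ+B\bar Z)]$ with respect to $\mu_k^{0,s}$. The total mass of $\mu_k^{0,s}$ is $1/(s;s)_k$. As $\hat u_m=\langle t^m\rangle p_m(A)$ and $\hat v_m=\langle t^m\rangle p_m(B)$, the $k$th terms in Eqs. \eqref{step} and \eqref{main} coincide.

For general $h$ we apply $\mathsf{T}$ \eqref{heat} term by term. Inside the integral over $U(k)$, the $k$th term depends on $u_m,v_m$ through the Gaussian in Eq. \eqref{gauss1}, with
\[
c=\frac{1}{1-t^m},\qquad \alpha=-\tau^{-m}p_m(Z),\qquad \beta=-\tau^{-m}p_m(\bar Z).
\]
Here $1-ch_m=(1-f_m)/(1-t^m)$. On the right side of Eq. \eqref{gauss1}, the prefactor and the term $cuv$ thus turn $\mathcal{I}_\infty(t;0,u,v)$ into $\mathcal{I}_\infty(t;h,u,v)$. The other three terms in the exponent add up to
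\[
\frac1m\bigl(\hat u_mp_m(Z)+\hat v_mp_m(\bar Z)+\hat h_mp_m(Z)p_m(\bar Z)\bigr).
\]
This proves Eq. \eqref{main}.

Only finitely many $\lambda$ contribute to a given monomial. Its coefficient in the $k$th term is therefore a finite linear combination, independent of $k$, of the numbers $t^{k(N-\ell)}/(s;s)_k$. Since $1/(s;s)_k=(-1)^kt^{k(k+1)/2}/(t;t)_k$, both convergence claims follow. Finally, for $t=x$ the rule \eqref{rule} transforms the letter \eqref{letter} by $(x,y,z;\mathsf{p},\mathsf{q})\to(x^{-1},\mathsf{p},\mathsf{q};y,z)$.
\end{proof}

\subsection{Error bound}
Positivity turns the formal expansion into an estimate at numerical values of the letters.

\begin{theorem}\label{error:thm}
Let $0<t<1$, $u=v=0$ and $K\geq1$. Let $h_m$ be complex numbers such that
\[
c_m:=\frac{|h_m|}{t^{Km}(1-t^m)}<1\quad(m\geq1)\qquad\text{and}\qquad\sum_mc_m<\infty .
\]
Then the power series $\mathcal{I}_k(t^{-1};\hat h,0,0)$ in $h$ converge absolutely for $k\leq K$, and for all $N\geq0$
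\[
\Bigl|\mathcal{I}_N-\mathcal{I}_\infty\sum_{k<K}t^{kN}\mathcal{I}_k(t^{-1};\hat h,0,0)\Bigr|
\leq t^{KN}\,\frac{(-t;t)_\infty}{(t;t)_\infty}\prod_{m\geq1}\frac{1}{1-c_m}.
\]
\end{theorem}

\begin{proof}
The bases $p_\nu$ and $P_\lambda$ are both orthogonal for the positive scalar product with $(p_\nu,p_\nu)=z_\nu\prod_i(1-t^{\nu_i})^{-1}$, and $(P_\lambda,P_\lambda)=b_\lambda^{-1}$ \cite[Ch. III.4]{mac}. Hence the numbers $\pi_{\nu\lambda}:=b_\lambda(p_\nu,P_\lambda)^2/(p_\nu,p_\nu)$ are nonnegative, and their sum over $|\lambda|=|\nu|$ is one. Expanding Eq. \eqref{IN} in $h$ and using Eqs. \eqref{ortho} and \eqref{HLweight}, we find
\[
\mathcal{I}_N=\sum_\nu\Bigl(\prod_i\frac{h_{\nu_i}}{1-t^{\nu_i}}\Bigr)
\sum_{|\lambda|=|\nu|}\frac{\pi_{\nu\lambda}}{(t;t)_{N-\ell(\lambda)}} .
\]
Insert Eq. \eqref{euler}. The $k$th term is that of Eq. \eqref{main}, because a convergent power series in $T$ is determined by its values at $T=t^N$, $N\geq 0$.

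Truncating Eq. \eqref{euler} to $k<K$ causes an error of at most $t^{Kn}(-t;t)_\infty/(t;t)_\infty$. To see this, bound the omitted terms if $n\geq0$ and the retained terms if $n<0$. Since $\ell(\lambda)\leq|\nu|$ and $\sum_\nu\prod_ic_{\nu_i}=\prod_m(1-c_m)^{-1}$, the estimate follows. The same majorant gives the absolute convergence of the terms with $k\leq K$, and the series $1/\mathcal{I}_\infty=\prod_m(1-f_m)$ converges absolutely as well.
\end{proof}

\begin{remark}
For the letter \eqref{letter} with $0<x<1$, the hypotheses of Theorem \ref{error:thm} hold as soon as $y,z,\mathsf{p},\mathsf{q}$ have modulus at most $x^K/8$. Indeed, in that case $c_m\leq6\cdot8^{-m}$.
\end{remark}

\section{Two stacks of giant gravitons}\label{sec5}
We now keep two letters $x,y$ finite. Imamura \cite{ima1,ima2} predicts in this situation a double sum of integrals over $U(k)\times U(l)$, coupled by a bifundamental field. Throughout this section
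\[
0<x,y<1,\qquad \log x/\log y\notin\mathbb{Q},\qquad 1-f_m=(1-x^m)(1-y^m)-h_m .
\]
We write $\mathcal{J}_N(h,u,v)$ and $\mathcal{J}_\infty(h,u,v)$ for the right sides of Eqs. \eqref{IN} and \eqref{Iinf} with these $f_m$. This covers the index \eqref{index} as a series in $z,\mathsf{p},\mathsf{q}$.

\subsection{Generating function}
Theorem \ref{main:thm} converts the Parseval identity for general $q$ into a sum over the rank.

\begin{theorem}\label{grand:thm}
Let $(q,t)=(y,x^{-1})$, $u_m=\langle t^m\rangle p_m(A)$ and $v_m=\langle t^m\rangle p_m(B)$. Then
\begin{equation}\label{grand}
\sum_{N\geq0}T^N\frac{\mathcal{J}_N(0,u,v)}{\mathcal{J}_\infty(0,u,v)}
=\frac{(x;x)_\infty(y;y)_\infty}{(T;x)_\infty(yT;y)_\infty}
\sum_\lambda r_\lambda(T;q,t)P_\lambda(A;q,t)Q_\lambda(B;q,t).
\end{equation}
\end{theorem}

\begin{proof}
For the moment let $0<t<1$ and let $q$ be an indeterminate. Apply Theorem \ref{main:thm} to the integral \eqref{parseval}. Its adjoint letter satisfies $1-f_m=(1-t^m)/(1-q^m)$, so $1-\hat f_m=(1-s^m)(1-q^m)$. The dual fundamental letters are $\langle t^m\rangle p_m(A)$ and $\langle t^m\rangle p_m(B)$. Hence the dual integrals are the $\mathcal{J}_k(0,u,v)$ of the theorem, expanded in $y=q$ and continued to $x=s$. From Eq. \eqref{weights} we obtain, for $T=t^N$,
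\[
\Omega\Bigl[\frac{1-t}{1-q}AB\Bigr]\sum_{k\geq0}T^k\mathcal{J}_k
=\Omega\Bigl[\frac{qT}{1-q}-\frac{tT}{1-t}\Bigr]\sum_\lambda r_\lambda(T;q,t)P_\lambda(A)Q_\lambda(B).
\]
At each order in $q,A,B$, both sides are holomorphic in $|T|<1$. They agree on a sequence tending to zero, so their Taylor coefficients in $T$ agree.

These coefficients are rational in $t$, and we may put $t=x^{-1}$. The coefficient of $T^k$ on either side is then meromorphic in $|q|<1$ and regular at $q=0$, so we may put $q=y$. It remains to observe that $\Omega[\frac{1-t}{1-q}AB]^{-1}=(x;x)_\infty(y;y)_\infty\mathcal{J}_\infty(0,u,v)$.
\end{proof}

For $A=B=0$ this is the known formula for $\mathfrak{gl}_N$ \cite{bfprw}. The integrals on the left also occur in the theory of commutative shuffle algebras \cite{fhhsy}.

\subsection{The double sum}
Let $Z$ and $Z'$ be alphabets of sizes $k$ and $l$. Put $\gamma:=(xy)^{-1/2}$ and
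\begin{gather*}
\sigma_m:=p_m[\langle x\rangle Z+\langle y\rangle Z'],\qquad
\bar\sigma_m:=p_m[\langle x\rangle\bar Z+\langle y\rangle\bar Z'],\\
D:=\prod_{i,j}\frac{1}{(1-\gamma z_i/z'_j)(1-\gamma z'_j/z_i)} .
\end{gather*}
We define
\begin{multline}\label{quiver}
\hat{\mathcal{J}}_{k,l}:=\iint
\exp\Bigl(\sum_{m\geq1}\frac{1}{m(1-f_m)}
\Bigl(u_m\sigma_m+v_m\bar\sigma_m+\frac{h_m\sigma_m\bar\sigma_m}{(1-x^m)(1-y^m)}\Bigr)\Bigr)\\
\times D\;\dd\mu_k^{y,1/x}(Z)\,\dd\mu_l^{x,1/y}(Z').
\end{multline}
This is the integral over $U(k)\times U(l)$ whose adjoint letters are given by the rule \eqref{rule} with $t=x$ and $t=y$, and whose bifundamental letter is $\langle x^m\rangle\langle y^m\rangle/(1-f_m)$.

The contours are fixed as follows. The factor $D$ is expanded in powers of $z'_j/z_i$. By homogeneity, only finitely many terms contribute to each monomial in $h,u,v$. The integral of a symmetric Laurent polynomial $\phi$ against $\mu_k^{q,t}$ is then continued meromorphically in $t$. It equals $V_k(q,t)$ times the coefficient of $1$ in the expansion of $\phi$ in Macdonald Laurent polynomials. This coefficient is rational in $q,t$, and it is invariant under $(q,t)\to(q^{-1},t^{-1})$ because the $P_\lambda$ are \cite[Ch. VI.4]{mac}.

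\begin{theorem}\label{double:thm}
Let $R_n\to\infty$ be such that the distance from $\log R_n$ to $\mathbb{Z}\log x\cup\mathbb{Z}\log y$ is bounded away from zero. For every $N\geq0$ we have, coefficientwise in $h,u,v$,
\[
\mathcal{J}_N(h,u,v)=\mathcal{J}_\infty(h,u,v)
\lim_{n\to\infty}\sum_{\substack{k,l\geq0\\ x^{-k}y^{-l}<R_n}}x^{kN}y^{lN}\hat{\mathcal{J}}_{k,l}.
\]
\end{theorem}

\begin{proof}
Let first $h=0$, with the notation of Theorem \ref{grand:thm}. The coefficient of $P_\lambda(A)Q_\lambda(B)$ in Eq. \eqref{grand} is
\[
F_\lambda(T):=\frac{(x;x)_\infty(y;y)_\infty}{(T;x)_\infty(yT;y)_\infty}
\prod_{(i,j)\in\lambda}\frac{1-Tx^{i-1}y^{j-1}}{1-Tx^iy^j}.
\]
Its poles are simple and lie among the points $T=x^{-k}y^{-l}$, $k,l\geq0$. It tends to zero uniformly on the circles $|T|=R_n$. By Cauchy's theorem, its $N$th Taylor coefficient is
\[
\lim_{n\to\infty}\sum_{x^{-k}y^{-l}<R_n}x^{kN}y^{lN}F_\lambda^{k,l},\qquad
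F_\lambda^{k,l}:=\lim_{T\to x^{-k}y^{-l}}(1-Tx^ky^l)F_\lambda(T).
\]
The pole is present precisely when $\lambda_k\geq l\geq\lambda_{k+1}$, where $\lambda_0=\infty$. In that case $\lambda$ consists of the rectangle $(l^k)$, a partition $\eta=(\lambda_1-l,\ldots,\lambda_k-l)$ to its right, and a partition $\nu'=(\lambda_{k+1},\lambda_{k+2},\ldots)$ below it. Splitting the product accordingly gives
\begin{equation}\label{residue}
F_\lambda^{k,l}=V_k(y,x^{-1})V_l(x,y^{-1})\,(t/q)^{|\nu|}\,r_\eta(t^k;q,t)\,r_\nu(q^l;t,q).
\end{equation}
Here the factors coming from $\eta$ and $\nu$ are read off box by box. For the rectangle, put $E:=\frac{1-xy}{(1-x)(1-y)}$ and $T=x^{-k}y^{-l}$. Both $F_{(l^k)}^{k,l}$ and $V_k(y,x^{-1})V_l(x,y^{-1})$ are products $\prod_\zeta(1-\zeta)^{-n_\zeta}$ over Laurent monomials $\zeta$ in $x,y$. Their series $\sum n_\zeta\zeta$ are the two sides of the identity
\[
E\bigl(T-1-T(1-x^k)(1-y^l)\bigr)=E(x^{-k}-1)+E(y^{-l}-1).
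\]

On the other hand, for $h=0$ the exponential in Eq. \eqref{quiver} equals
\[
\Omega\Bigl[\frac{1-t}{1-q}(AS+B\bar S)\Bigr],\qquad
S:=Z-\frac{\langle q\rangle}{\langle t\rangle}Z',\quad
\bar S:=\bar Z-\frac{\langle q\rangle}{\langle t\rangle}\bar Z'.
\]
The $P_\lambda[S]$ are the super-Macdonald polynomials. Atai, Halln\"as and Langmann \cite{ahl} proved the following orthogonality relations for $0<q,t<1$, with $\gamma=(t/q)^{1/2}$ and $D$ expanded as above:
\[
\iint P_\lambda[S]\,Q_\mu[\bar S]\,D\,
\frac{\dd\mu_k^{q,t}(Z)}{V_k(q,t)}\frac{\dd\mu_l^{t,q}(Z')}{V_l(t,q)}
=\delta_{\lambda\mu}(t/q)^{|\nu|}r_\eta(t^k;q,t)\,r_\nu(q^l;t,q)
\]
if $\lambda_k\geq l\geq\lambda_{k+1}$, and the integral vanishes otherwise. (For $kl=0$ this is Eq. \eqref{ortho} combined with Macdonald's duality \cite[Ch. VI.5]{mac}.) The relations are rational in $q^{1/2},t^{1/2}$, so they hold at $(q,t)=(y,x^{-1})$. By the inversion symmetry noted above, the parameters $(t,q)$ of the second normalized measure may be replaced by $(x,y^{-1})$. Eqs. \eqref{cauchy} and \eqref{residue} now give $\hat{\mathcal{J}}_{k,l}=\sum_\lambda F_\lambda^{k,l}P_\lambda(A)Q_\lambda(B)$. This proves the theorem for $h=0$.

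The general case follows by applying $\mathsf{T}$. One uses Eq. \eqref{gauss1} with $c^{-1}=(1-x^m)(1-y^m)$, $\alpha=c\sigma_m$ and $\beta=c\bar\sigma_m$, so that $c/(1-ch_m)=1/(1-f_m)$.
\end{proof}

\begin{remark}
Imamura \cite{ima1} also proposed a triple sum, which is adapted to expansions in which $x$, $y$ and $z$ have the same order. Theorems \ref{main:thm} and \ref{double:thm} concern the regimes in which one or two of these letters are kept finite. The triple sum is not proved here.
\end{remark}

\section{Orthogonal and symplectic groups}\label{sec6}
Let $G_N$ be the compact symplectic group $Sp(N)\subset U(N)$ with $N$ even, or the orthogonal group $O(N)$. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. With $\mathsf{S}_{\pm1}:=\frac12(p_1^2\pm p_2)$, the adjoint character of $G_N$ is $\mathsf{S}_\epsilon(X)$. Let $\epsilon_m:=\epsilon$ for even $m$ and $\epsilon_m:=0$ for odd $m$.

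\subsection{The expansion}
With $f_m=t^m+h_m$ as before, we define
\begin{align*}
\mathcal{K}_N^{(j)}(t;h,u)&:=\int_{G_N}
\exp\Bigl(\sum_{m\geq1}\frac{h_m(\tr U^m)^2+2u_m\tr U^m}{2m}\Bigr)
\frac{(\det U)^j\,\dd U}{\det(1-t\Ad U)},\\
\mathcal{K}_\infty(t;h,u)&:=\prod_{m\geq1}\frac{1}{\sqrt{1-f_m}}
\exp\Bigl(\frac{w_m^2}{2m(1-f_m)}-\frac{\epsilon_m^2}{2m}\Bigr),
\end{align*}
where $w_m:=u_m-\epsilon_m(1-\tau^m)$. The coefficients of $\mathcal{K}_N^{(j)}$ are again rational in $t$. The $\mathcal{N}=4$ index corresponds to $u_{2m}=\epsilon h_m$ and $u_{2m-1}=0$. For $N\geq1$ the integral over $SO(N)$ is $\mathcal{K}_N^{(0)}+\mathcal{K}_N^{(1)}$. The dual letters are $\hat h_m$ \eqref{dual} and
\begin{equation}\label{dual2}
\hat u_m:=\frac{\langle t^m\rangle u_m+\epsilon_m(\tau^{-m}-1)h_m}{1-f_m}.
\end{equation}

\begin{theorem}\label{classical:thm}
Let $0<t<1$ and $j\in\{0,1\}$, with $j=0$ in the symplectic case. For every group $G_N$,
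\begin{equation}\label{classical}
\mathcal{K}_N^{(j)}(t;h,u)=\mathcal{K}_\infty(t;h,u)
\sum_{\substack{k\geq0\\ k\equiv j\ (\mathrm{mod}\ 2)}}(-1)^{kN}t^{kN/2}\,\mathcal{K}_k^{(N)}(t^{-1};\hat h,\hat u),
\end{equation}
with absolute convergence of each coefficient. The groups on the right belong to the same series as $G_N$.
\end{theorem}

\begin{proof}
In the first four steps $h=0$ and $u_m=(1-t^m)p_m(A)$. Taking logarithms, one checks that
\[
\mathcal{K}_\infty=\Phi/(t^2;t^2)_\infty,\qquad \Phi:=\Omega[(1-t)\mathsf{S}_{-\epsilon}(A)].
\]

\emph{Step 1: Littlewood identities.} Let $\rho_m(a,b):=\sum_{i=0}^m\frac{(t;t)_m}{(t;t)_i(t;t)_{m-i}}a^ib^{m-i}$. Warnaar \cite{war} proved that
\begin{multline}\label{warnaar}
\Psi(a,b):=\Omega[(1-t)\mathsf{S}_{-1}(A)]\prod_i\frac{(1+aA_i)(1+bA_i)}{1-A_i^2}\\
=\sum_\lambda P_\lambda(A)\prod_{i\geq1}\rho_{m_{2i-1}(\lambda)}(a,b)\,\rho_{m_{2i}(\lambda)}(1,ab),
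\end{multline}
where the $A_i$ are the variables of $A$. We also use the classical evaluations
\[
\rho_{2r}(1,-1)=(t;t^2)_r,\qquad \rho_{2r+1}(1,-1)=0,\qquad \rho_m(1,-t)=(t;t^2)_{\lceil m/2\rceil}.
\]
One has $\Phi=\Psi(1,-1)$ in the symplectic case and $\Phi=\Psi(\tau,-\tau)$ in the orthogonal case. Let $c^{(0)}_\lambda$ be the coefficient of $P_\lambda$ in $\Phi$. Let $c_\lambda^{(1)}$ be the same product with the roles of the odd and the even parts of $\lambda$ interchanged.

\emph{Step 2: passage to the lattice.} A Schur function has mean $1$ on $G_N$ if it occurs in $\Omega[\mathsf{S}_{-\epsilon}(X)]$, and mean $0$ otherwise. These are the Schur functions with even columns for $Sp(N)$ and with even rows for $O(N)$, and each occurs once. Hence, for a symmetric Laurent polynomial $\phi$ and all large even $n$,
\[
\int_{G_N}\phi\,\dd U=\int_{U(N)}\phi\,(\det U)^n\,\Omega[\mathsf{S}_{-\epsilon}(\bar X)]\,\dd U ,
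\]
where the series is integrated termwise. Apply this to the Taylor coefficients in $t$ of $(\det U)^jP_\lambda(X)\Omega[t(X\bar X-\mathsf{S}_{-\epsilon}(\bar X))]$, with $\ell(\lambda)\leq N$. On $G_N$ the last factor is $\det(1-t\Ad U)^{-1}$. With $\nu:=\lambda+(n+j,\ldots,n+j)$, Eqs. \eqref{ortho} and \eqref{HLweight} give
\[
\int_{G_N}\frac{(\det U)^jP_\lambda(X)\,\dd U}{\det(1-t\Ad U)}
=\lim_{n\to\infty}\int_{U(N)}P_\nu(X)\Phi[\bar X]\,\dd\mu_N^{0,t}=\frac{c_\nu^{(0)}}{b_\nu}.
\]
The last quotient does not depend on the even integer $n>0$. It is $c_\lambda^{(j)}/b_\lambda$ times one further factor, which comes from the $N-\ell(\lambda)$ zero parts of $\lambda$. By Eq. \eqref{cauchy} we conclude that
\begin{equation}\label{lattice}
\mathcal{K}_N^{(j)}=\sum_\lambda c_\lambda^{(j)}P_\lambda(A)\,\omega_j(N-\ell(\lambda)),
\end{equation}
where $\omega_0(n)=1/(t^2;t^2)_{\lfloor n/2\rfloor}$, while $\omega_1(n)=\tau^n/(t^2;t^2)_{n/2}$ for even $n$ and $\omega_1(n)=0$ for odd $n$. In the symplectic case only even values of $N-\ell(\lambda)$ occur.

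\emph{Step 3: powers of the dual Hamiltonian.} Let $F\subset\{1,-1\}$, with $F=\emptyset$ in the symplectic case. Let $C(r,F)$ be the component of $G_{2r+|F|}$ whose generic element has as eigenvalues $z_1^{\pm1},\ldots,z_r^{\pm1}$ and the elements of $F$. Put
\[
\Phi_F:=\Phi\prod_{\delta\in F}\exp\Bigl(\sum_{m\geq1}\frac{\hat u_m\delta^m}{m}\Bigr)
=\Phi\prod_{\delta\in F}\prod_i\frac{1-\delta\tau^{-1}A_i}{1-\delta\tau A_i}.
\]
Since $\mathsf{S}_{-\epsilon}(A-Y)=\mathsf{S}_{-\epsilon}(A)-AY+\mathsf{S}_\epsilon(Y)$, Eq. \eqref{power} shows that $\hat H^r\Phi_F/\Phi_F$ is the constant term of
\[
\Omega[\langle t\rangle A(Z+\bar Z)]\;\Omega[(s-1)\mathsf{S}_\epsilon(\bar Z)]
\prod_{i<j}\frac{1-z_j/z_i}{1-sz_j/z_i}\prod_{\delta\in F}\prod_{i}\frac{1-\delta/z_i}{1-s\delta/z_i}.
\]
The factors after the first form a half density as in Eq. \eqref{half}. In the symplectic case it is of type $C_r$. In the orthogonal case it is of type $D_r$ for $F=\emptyset$, of type $B_r$ in the variables $\delta z_i$ for $F=\{\delta\}$, and of type $C_r$ with parameter $s^2$ on the long roots for $F=\{1,-1\}$. In each case Weyl's integration formula identifies the full density, up to a constant, with that of $\det(1-s\Ad U)^{-1}\dd U$ on $C(r,F)$. Therefore
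\begin{equation}\label{component}
M(r,F)\,\hat H^r\Phi_F=\Phi\int_{C(r,F)}
\exp\Bigl(\sum_{m\geq1}\frac{\hat u_m\tr U^m}{m}\Bigr)\frac{\dd U}{\det(1-s\Ad U)},
\end{equation}
in the sense of rational continuation. Here $\dd U$ has mass one on the component, and $M(r,F)$ is the value of the integral at $\hat u=0$. The degrees of the invariant polynomials on the Lie algebra give $M(r,F)=1/(s^2;s^2)_r$ for $Sp(2r)$ and for both components of $O(2r+1)$. For $O(2r)$ with $r\geq1$ they give
\[
M(r,\emptyset)=\frac{1+s^r}{(s^2;s^2)_r},\qquad M(r-1,\{1,-1\})=\frac{1-s^r}{(s^2;s^2)_r}.
\]

\emph{Step 4: summation.} Eq. \eqref{euler} with $t^2$ in place of $t$ yields, for all $n\in\mathbb{Z}$,
\begin{align*}
(t^2;t^2)_\infty\,\omega_0(n)&=\sum_{r\geq0}\frac{t^{rn}}{(s^2;s^2)_r}\,\frac{1+s^r+(-1)^n(1-s^r)}{2},\\
(t^2;t^2)_\infty\,\omega_1(n)&=\sum_{r\geq0}\frac{\tau^{(2r+1)n}}{(s^2;s^2)_r}\,\frac{1+(-1)^n}{2}.
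\end{align*}
Insert this in Eq. \eqref{lattice}, multiplied by $(t^2;t^2)_\infty$. In the symplectic case the $r$th term is $t^{rN}M(r,\emptyset)\hat H^r\Phi$, by Eq. \eqref{eigen}.

In the orthogonal case $\Phi_{\{1,-1\}}=\Psi(\tau^{-1},-\tau^{-1})$ and $\Phi_{\{\delta\}}=\Psi(\tau^\delta,-\tau^{-\delta})$. As $\rho_m$ is symmetric and homogeneous, Eq. \eqref{warnaar} gives
\[
\Phi_{\{1,-1\}}=\sum_\lambda(-s)^{\ell(\lambda)}c_\lambda^{(0)}P_\lambda,\qquad
\Phi_{\{\delta\}}=\sum_\lambda(-\delta/\tau)^{\ell(\lambda)}c_\lambda^{(1)}P_\lambda .
\]
For $j=0$ the term with $r=0$ is $\Phi$, and the term with $r\geq1$ is
\[
\tfrac12t^{rN}\bigl(M(r,\emptyset)\hat H^r\Phi+(-1)^NM(r-1,\{1,-1\})\hat H^{r-1}\Phi_{\{1,-1\}}\bigr).
\]
For $j=1$ the $r$th term is
\[
\tfrac12(-1)^N\tau^{(2r+1)N}\sum_{\delta=\pm1}\delta^NM(r,\{\delta\})\hat H^r\Phi_{\{\delta\}} .
\]
On $C(r,F)$ we have $\det U=\prod_{\delta\in F}\delta$. By Eq. \eqref{component}, these are thus the terms $k=2r+j$ of Eq. \eqref{classical}, multiplied by $(t^2;t^2)_\infty$.

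\emph{Step 5: general $h$.} Apply $\exp(\sum_m\frac12mh_m\partial_{u_m}^2)$ to both sides, and use Eq. \eqref{gauss2} with $w=w_m$, $c=(1-t^m)^{-1}$ and $\alpha=-\tau^{-m}\tr U^m$. This produces $\mathcal{K}_\infty(t;h,u)$ and replaces $\alpha u_m$ in the exponent by
\[
\frac{\alpha w_m+\frac12h_m\alpha^2}{1-ch_m}-\alpha(w_m-u_m)
=\hat u_m\tr U^m+\tfrac12\hat h_m(\tr U^m)^2 .
\]
Convergence follows as in Theorem \ref{main:thm}.
\end{proof}

\subsection{Constant term identities}
Berest, Felder, Patotski, Ramadoss and Willwacher \cite{bfprw} conjectured the following identity for every compact connected Lie group, as the Euler characteristic of their derived Harish-Chandra homomorphism. It is known in type $A$ \cite{bfprw}. We are not aware of an earlier proof for the other classical series in all ranks.

\begin{theorem}\label{ct:thm}
Let $G$ be $Sp(2r)$, $SO(2r+1)$ or $SO(2r)$, with Weyl group $W$ acting on $\mathbb{R}^r$, $r\geq1$. For $|x|,|y|<1$,
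\[
\int_G\frac{\det(1-xy\Ad U)\,\dd U}{\det(1-x\Ad U)\det(1-y\Ad U)}
=\frac{1}{|W|}\sum_{w\in W}\frac{\det(1-xyw)}{\det(1-xw)\det(1-yw)} .
\]
\end{theorem}

\begin{proof}
Let $\Sigma_r^\pm$ be the coefficient of $T^r$ in $\Omega[TE_\pm]$, where
\[
E_\pm:=\frac12\Bigl(\frac{1-xy}{(1-x)(1-y)}\pm\frac{1+xy}{(1+x)(1+y)}\Bigr).
\]
The cycle decomposition of signed permutations shows that the right side of the identity is $\Sigma_r^+$ in types $B_r$ and $C_r$, and $\Sigma_r^++\Sigma_r^-$ in type $D_r$.

In Theorem \ref{classical:thm} take
\[
1-f_m=\frac{1-t^m}{1-q^m},\qquad u_{2m}=\epsilon\,\frac{q^m(1-t^m)}{1+q^m},\qquad u_{2m-1}=0 .
\]
Then $\hat h_m=q^m(1-s^m)$, $\hat u_{2m}=\epsilon\hat h_m$ and $\hat u_{2m-1}=0$. So the dual integrals have the integrand of the theorem with $(x,y)=(s,q)$, multiplied by $(\det U)^N$.

The original integrals over $Sp(2n)$, $SO(2n)$ and $SO(2n+1)$ are integrals of the Macdonald-Koornwinder weight
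\[
\prod_{i<j}\Bigl|\frac{(z_iz_j;q)_\infty(z_i/z_j;q)_\infty}{(tz_iz_j;q)_\infty(tz_i/z_j;q)_\infty}\Bigr|^2
\prod_i\Bigl|\frac{(z_i^2;q)_\infty}{\prod_{a=0}^3(t_az_i;q)_\infty}\Bigr|^2
\]
over the torus. The parameters $(t_0,\ldots,t_3)$ are $(\pm\sqrt t,\pm\sqrt q)$, $(\pm1,\pm\sqrt{qt})$ and $(t,-1,\pm\sqrt{qt})$, respectively. The prefactor is $(q;q)_\infty^n/(2^nn!\,(t;q)_\infty^n)$ times a constant independent of $n$. By Gustafson's evaluation \cite{gus}, extended by continuity to $t_a=\pm1$, each integral is this constant times
\[
\prod_{i=1}^n\frac{(t^{n+i-2}t_0t_1t_2t_3;q)_\infty}{(t^i;q)_\infty\prod_{a<b}(t^{i-1}t_at_b;q)_\infty}.
\]
Divide by the limit $n\to\infty$, which is $\mathcal{K}_\infty$ by Theorem \ref{classical:thm}. With $T=t^n$ and $\{a\}:=\prod_{i,j\geq0}(1-aq^it^j)$, the quotient is
\[
\frac{\{tT\}\{t_0t_1t_2t_3T/t\}}{\{t_0t_1t_2t_3T^2/t\}}\prod_{a<b}\{t_at_bT\}.
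\]
Using $\{a\}\{-a\}=\Omega[-a^2/((1-q^2)(1-t^2))]$, we find in the three cases
\[
\Omega[T^2E_+],\qquad(1+T)\,\Omega[T^2E_+],\qquad\Omega[tT^2E_-].
\]
Now compare the powers of $T$ in Eq. \eqref{classical} and continue in $t$, as in the proof of Theorem \ref{grand:thm}. The first case shows that the integral over $Sp(2r)$ is $\Sigma_r^+$. The second gives the same value for $O(2r)$ and $O(2r+1)$. The third shows that, with $\det U$ inserted, the integral is $\Sigma_r^-$ for $O(2r)$ and zero for $O(2r+1)$. Adding the last two results gives the integrals over the special orthogonal groups.
\end{proof}

\begin{remark}
Theorem \ref{ct:thm} implies that the $\mathcal{N}=4$ indices for the Langlands dual groups $Sp(2r)$ and $SO(2r+1)$ coincide at $z=\mathsf{p}=\mathsf{q}=0$. Their expected equality for general $xyz=\mathsf{pq}$ is not settled by our results.
\end{remark}

\end{document}
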